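\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bra}{\langle\!\langle}
\newcommand{\ket}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{A Vanishing Theorem for the Gromov-Witten Invariants of Local Surfaces in Calabi-Yau Fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_1,L_2$ be line bundles on a surface $S$ whose product is $K_S$. Holmes and Schuler conjectured that, if these bundles are sufficiently negative, the equivariant Gromov-Witten invariants of the Calabi-Yau fivefold $L_1\oplus L_2\oplus\OO_S$ vanish. We prove this, in all genera and degrees and for every Calabi-Yau torus action, whenever the $L_i^{-1}$ are ample. More generally, if $S$ is toric or del Pezzo, the $L_i^{-1}$ are nef and one of them is big, we prove it for every class on which both bundles have negative degree. We write a generating function of the invariants as a rational function on the mirror family, and show that it has no poles along a suitable family of lines.
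\end{abstract}

\section*{Introduction}
The subject of this paper is the Gromov-Witten theory of Calabi-Yau fivefolds. Genus $g$ stable maps to such a variety have virtual dimension $2-2g$. If a torus acts and preserves the volume form, the equivariant degree of the virtual class is a function of the weights, homogeneous of degree $2g-2$. For a toric target, localization expresses it through Hodge integrals with five Hodge factors.

Interest in these functions comes from the membrane index of Nekrasov and Okounkov (\cite{NO}). Brini and Schuler proposed in \cite{BS} that the index is computed by Gromov-Witten theory. In \cite{S}, Schuler evaluates the invariants by the topological vertex for locally anti-diagonal actions, where two of the five Hodge factors cancel. Conjectural formulas for quintuple Hodge integrals are studied in \cite{GPS}.

Recently, in \cite{HS}, Holmes and Schuler found a family of fivefolds whose invariants appear to be zero. Given:
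\begin{itemize}
\item a smooth projective surface $S$;
\item line bundles $L_1,L_2$ with $L_1\otimes L_2\cong K_S$, and the total space $Y$ of $L_1\oplus L_2$;
\item a torus acting on $S$ and on $L_1,L_2,\OO_S$, that preserves the volume form of $Z=Y\times\C$ and has weight $\epsilon\neq0$ on the last factor,
\end{itemize}
the invariants of $Z$ are
$$
\GW_{g,\beta}:=\frac1\epsilon\int_{[\Mbar_g(Y,\beta)]^{vir}}\left(\epsilon^g-\lambda_1\epsilon^{g-1}+\dots+(-1)^g\lambda_g\right).
$$
Conjecture 5.1 of \cite{HS} predicts that they vanish under a properness assumption, which holds if $L_1$ and $L_2$ are sufficiently negative. It is proved there for a restricted class of torus actions, and checked by computer in low degree up to genus $3$. It is not a dimension count: properness only says that $\epsilon\,\GW_{g,\beta}$ is a polynomial of degree $2g-1$ in the weights.

\begin{theorem}\label{main}
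Let $S$ be a toric or del Pezzo surface. Suppose that $L_1^{-1}$ and $L_2^{-1}$ are nef, and that one of them is big. If $L_1\cdot\beta<0$ and $L_2\cdot\beta<0$, then
$$
\GW_{g,\beta}=0\qquad\mbox{for all } g\geq0.
$$
\end{theorem}

\begin{corollary}\label{ample}
Let $S$ be any smooth projective surface. If $L_1^{-1}$ and $L_2^{-1}$ are ample, then $\GW_{g,\beta}=0$ for all $g$ and all $\beta\neq0$.
\end{corollary}

The corollary applies to the fourfolds $\OO_{\PP^2}(-1)\oplus\OO_{\PP^2}(-2)$ and $\OO_{\PP^1\times\PP^1}(-1,-1)^{\oplus2}$ of Klemm and Pandharipande (\cite{KP}): after multiplying by $\C$, the whole Gromov-Witten series is zero.

We do not reach every class with a proper moduli space. Bundles or surfaces outside the hypotheses above are not treated; on toric del Pezzo surfaces, the one pair with nef duals left out is $\OO(-2,0)\oplus\OO(0,-2)$ on $\PP^1\times\PP^1$. We also leave aside the companion conjecture of \cite{HS} for stable pairs.

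\vspace{0.3cm}
Section \ref{local} describes the toric geometry of $Y$, and section \ref{sums} collects the results on graph sums that we quote. In section \ref{rankone} we prove a vanishing statement for two graph sums of rank one. In section \ref{constr} we use Givental's formula to package the invariants in a rational function $G_g$ of the coefficients $c_i$ of the mirror potential. Theorem \ref{main} amounts to saying that $G_g$ does not depend on $c_1$.

The technical core of the paper is \textbf{Theorem \ref{regular}}, proved in section \ref{proof}, which rules out poles in $c_1$. Single graphs do have poles, because critical points of the potential escape to infinity. The Calabi-Yau condition forces the vertex at an escaping point to be a perturbation of one of our two rank one theories, and the poles cancel. Section \ref{dp} passes from toric to del Pezzo surfaces.

Determining a higher genus potential from its singularities on the mirror moduli space is an idea of \cite{BCOV}, and our cancellation is a relative of the conifold gap of \cite{HK}. Givental's formula has been used to control the potentials of local $\PP^2$ as functions on this space in \cite{LP}, \cite{CI} and \cite{BS}. The change of coordinate behind the first rank one theory is of the kind that relates Calabi-Yau triple Hodge integrals to $\psi$ integrals in \cite{A}.

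\section{Local Surfaces}\label{local}
Until section \ref{dp}, the surface $S$ is toric, $L_1^{-1}$ is nef and nontrivial, and $L_2^{-1}$ is nef and big. (If $L_1$ is trivial there is nothing to prove.) We use the full four-dimensional torus $T$ of $Y$. Any other torus as in the introduction maps to $T$ after conjugation, so its invariants are obtained by specializing the weights.

\subsection{The Invariants}
We write $w\in\C^4=\mathrm{Lie}\,T$ for the equivariant parameter. A class $\beta$ is \textbf{mixed} if $L_1\cdot\beta<0$ and $L_2\cdot\beta<0$.

\begin{lemma}\label{poly}
If $\beta$ is mixed, $\epsilon\,\GW_{g,\beta}$ is a homogeneous polynomial of degree $2g-1$ in $w$. In particular $\GW_{0,\beta}=0$.
\end{lemma}
\textsc{Proof:} Let $f:C\to S$ be a stable map of class $\beta$. The degree of $f^\ast L_i$ is nonpositive on every component of the connected curve $C$, and negative on some component. Hence $f^\ast L_i$ has no sections, and $\Mbar_g(Y,\beta)=\Mbar_g(S,\beta)$ is proper. We are integrating a class of degree $g$ against a cycle of dimension $1-g$. \qed

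\subsection{The Polytope}
Let $N$ be the number of rays in the fan of $S$. The fan of $Y$ has rays $b_1,\dots,b_{N+2}\in\Z^4$. The first two correspond to the fibre coordinates of $L_1$ and $L_2$, and the others lift the rays of $S$. There are $N$ maximal cones, and each of them contains $b_1$ and $b_2$.

We denote by $D_i$ the equivariant classes of the toric divisors, so that $D_1=c_1(L_1)$ and $D_2=c_1(L_2)$. Curve classes $\beta$ correspond to linear relations $\sum(D_i\cdot\beta)b_i=0$.

Since $Y$ is Calabi-Yau, we can write $b_i=(1,v_i)$ with $v_i\in\Z^3$. Then
$$
\sum D_i\,b_i=w=(w_0,w_1,w_2,w_3),\qquad \epsilon=-\sum D_i=-w_0 .
$$
The bundles $L_i^{-1}$ are nef, so the support of the fan is convex. The fan is therefore the cone over a unimodular triangulation of the polytope $\Pi=\mathrm{conv}(v_i)$.

\begin{lemma}\label{faces}
\begin{enumerate}
\item No class $\beta\neq0$ satisfies $D_i\cdot\beta\geq0$ for all $i\geq2$.
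\item An edge of $\Pi$ containing $v_1$ contains only two of the points $v_i$.
\item The point $v_2$ has lattice height one over every facet containing $v_1$.
\end{enumerate}
\end{lemma}
\textsc{Proof:} Being big, $L_2^{-1}$ is numerically a combination of $D_3,\dots,D_{N+2}$ with strictly positive coefficients. This gives the first statement.

Every other $v_i$ is joined to $v_1$ by a primitive segment. An edge through $v_1$ with three points would thus give a relation $b_j+b_k=2b_1$, which the first statement forbids.

Finally, the midpoint of $v_1v_2$ is interior to $\Pi$, because the corresponding orbit closure $S$ is compact. A facet through $v_1$ therefore misses $v_2$. Each of its triangles lies in a unimodular simplex, whose remaining vertex must be $v_2$. \qed

\section{Graph Sums}\label{sums}
\subsection{Notation}
For power series $u,f_1,\dots,f_n$ in $z$, with $u(0)\neq0$ and $2g-2+n>0$, set
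$$
\langle f_1,\dots,f_n\rangle^u_g:=u(0)^{2-2g-n}\sum_{k\geq0}\frac1{k!}\int_{\Mbar_{g,n+k}}\prod_{i\leq n}f_i(\psi_i)\prod_{j>n}\psi_j\left(1-\frac{u(\psi_j)}{u(0)}\right).
$$
The sum is finite. A \textbf{graph sum} is specified by a finite set of labels $\alpha$, unit series $u_\alpha(z)$, and edge series $E_{\alpha\alpha'}(z,z')=E_{\alpha'\alpha}(z',z)$. One adds over stable graphs of genus $g$ with $n$ legs and labelled vertices, dividing by automorphisms. The $i$-th leg carries a given series $f_{i,\alpha}$, each edge carries $E_{\alpha\alpha'}$, and each vertex is evaluated by $\langle\ \rangle^{u_\alpha}$.

Suppose that there is one label, and that the edge series is
$$
E^\rho:=\frac{1-\rho(z)\rho(z')}{z+z'},\qquad\mbox{with } \rho(z)\rho(-z)=1 .
$$
We then denote the graph sum by $\bra f_1,\dots,f_n\ket_g^{u,\rho}$. It is homogeneous of degree $2-2g-n$ in $u$. Its derivative in a direction $\dot u$ is the extra insertion $-z\dot u$: this is clear if $\dot u(0)=0$, and it is the dilaton equation if $\dot u=u$. For a scalar $\chi$ and a series $h$ with $h(0)=0$, Taylor's formula therefore reads
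\begin{equation}\label{taylor}
\bra f_1,\dots,f_n\ket_g^{\chi u-h/z,\ \rho}=\sum_{k\geq0}\frac{\chi^{2-2g-n-k}}{k!}\,\bra f_1,\dots,f_n,\underbrace{h,\dots,h}_{k}\ket_g^{u,\rho}.
\end{equation}

We denote by $\Gamma_{s,b}(z)\in1+z\C[[z]]$ the Stirling series of $\Gamma(s/z+b)$, with its leading factor removed. It satisfies
\begin{equation}\label{stirling}
\Gamma_{s,b+1}=(1+bz/s)\,\Gamma_{s,b},\qquad \Gamma_{s,b}\,\Gamma_{-s,1-b}=1 .
\end{equation}
All integrals of exponentials below are formal stationary phase expansions.

\subsection{Givental's Formula}
For $c\in(\C^\ast)^{N+2}$ and $x=(x_0,\dots,x_3)\in(\C^\ast)^4$, the mirror potential of $Y$ is
$$
W=\sum_iX_i-\sum_jw_j\log x_j,\qquad X_i:=c_ix^{b_i}.
$$
Its critical points are the solutions of $\sum X_ib_i=w$. For general $(c,w)$ there are $N$ of them, all nondegenerate. Let $\Delta_\alpha$ be the Hessian determinant at a critical point $\alpha$, in the coordinates $\log x_j$. For a Laurent polynomial $f$ we define
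\begin{align*}
\Psi_\alpha[f](z)&:=\frac{\Gamma_{\epsilon,0}(z)}{\sqrt\epsilon}\cdot\frac{e^{W(\alpha)/z}}{(2\pi z)^2}\int_\alpha f\,e^{-W/z}\prod_j\frac{dx_j}{x_j}\\
&\phantom{:}=\frac{f(\alpha)}{\sqrt{\epsilon\Delta_\alpha}}+O(z).
\end{align*}
The first factor is the contribution of the line $\C$ in $Z=Y\times\C$.

Write $c^\beta=\prod c_i^{D_i\cdot\beta}$, $c^{D/z}=\prod c_i^{D_i/z}$ and $\partial_i=c_i\,\partial/\partial c_i$. The $I$-function is the following sum over effective classes:
\begin{align*}
I&=c^{D/z}\sum_\beta c^\beta\prod_i\frac{\prod_{k\leq0}(D_i+kz)}{\prod_{k\leq D_i\cdot\beta}(D_i+kz)}\\
&=c^{D/z}\Big(1+\frac1z\sum_im_i(c)D_i+O(z^{-2})\Big).
\end{align*}
The mirror map is $\tau=\sum(\log c_i+m_i)D_i$, and we set $Q^\beta=e^{\tau\cdot\beta}$. We say that a product $X_{i_1}\cdots X_{i_k}$ with distinct indices \textbf{represents} a class $\gamma$ if
$$
(z\partial_{i_1})\cdots(z\partial_{i_k})I=c^{D/z}\big(\gamma+O(z^{-1})\big).
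$$
This notion is extended by linearity over functions of $c$ and $w$. Let $(\ ,\ )$ be the equivariant Poincar\'e pairing of $Z$.

\begin{fact}[Givental \cite{G1}, \cite{G2}; Teleman \cite{T}; Coates-Corti-Iritani-Tseng \cite{CCIT}]\label{givental}
Suppose that $f,f'$ represent $\gamma,\gamma'$, and that $f_1,\dots,f_N$ represent an orthonormal basis. Then, as series in the $c^\beta$:
\begin{enumerate}
\item $(\gamma,\gamma')=\sum_\alpha f(\alpha)f'(\alpha)/(\epsilon\Delta_\alpha)$;
\item $\sum_j\Psi_\alpha[f_j](z)\,\Psi_{\alpha'}[f_j](-z)=\mathbf 1_{\alpha=\alpha'}$;
\item for $g\geq1$, the series $\sum_\beta Q^\beta\langle\gamma\rangle^Z_{g,\beta}$ of one-pointed invariants is the graph sum with leg $\Psi_\alpha[f]$, unit series $\Psi_\alpha[1]$ and edge series
$$
E_{\alpha\alpha'}=\frac{\mathbf 1_{\alpha=\alpha'}-\sum_j\Psi_\alpha[f_j](z)\,\Psi_{\alpha'}[f_j](z')}{z+z'}.
$$
\end{enumerate}
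\end{fact}

\textbf{Note:} in the usual language, the $\Psi_\alpha[f]$ are the components of $R^{-1}(z)\gamma$ in the frame of normalized idempotents. By the mirror theorem both solve the quantum differential equation. At $Q=0$ the normalization of both is the product of the series $\Gamma_{s,0}$ over the five tangent weights $s$ at a fixed point.

\subsection{Topological Recursion}
Let $d\sx$ be a meromorphic form on $\PP^1$ with just one zero $\zeta_0$, which is simple. Let $\sy$ be holomorphic near $\zeta_0$, with $d\sy(\zeta_0)\neq0$. We denote by $\omega_{g,n}$ the Eynard-Orantin differentials (\cite{EO}) for the kernel $d\zeta d\zeta'/(\zeta-\zeta')^2$. Throughout, $n\geq1$ and $2g-2+n>0$, so they have poles only at $\zeta_i=\zeta_0$. Define
$$
\LL[f](z):=\frac1{\sqrt{2\pi z}}\int e^{-(\sx-\sx(\zeta_0))/z}\,df .
$$

\begin{fact}[Eynard \cite{E}; Dunin-Barkowski-Orantin-Shadrin-Spitz \cite{DOSS}]\label{eynard}
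Let $u=\LL[\sy]$, and let $\rho$ be the multiple of $z\,\LL[1/(\zeta-\zeta_0)]$ with constant term $1$. If $f_1,\dots,f_n$ are holomorphic at $\zeta_0$, then up to a nonzero constant
$$
\Res_{\zeta_1=\dots=\zeta_n=\zeta_0}f_1(\zeta_1)\cdots f_n(\zeta_n)\,\omega_{g,n}=\bra\LL[f_1],\dots,\LL[f_n]\ket_g^{u,\rho}.
$$
\end{fact}

When $\sy=\zeta$, the logarithmic $x$-$y$ swap gives a closed formula for $\omega_{g,n}$. It applies finitely many operators $d\circ\frac1{d\sx}$ to a universal polynomial in the $1/(\zeta_i-\zeta_k)$ and in the derivatives of the logarithms that make up $\sx$. We only need its shape.

\begin{fact}[Alexandrov-Bychkov-Dunin-Barkowski-Kazarian-Shadrin \cite{ABDKS}]\label{swap}
Let $\sx=s_1\log(\zeta-a_1)+s_2\log(\zeta-a_2)$ and $\sy=\zeta$, where $a_1\neq a_2$ and $s_1s_2(s_1+s_2)\neq0$. Then $\omega_{g,n}/(d\zeta_1\cdots d\zeta_n)$ is a polynomial in the functions
$$
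\frac1{\sx'(\zeta_i)},\qquad\frac1{\zeta_i-a_j},\qquad\frac1{\zeta_i-\zeta_k}\quad(i\neq k),
$$
whose coefficients depend only on $g,n,s_1,s_2$.
\end{fact}

\section{Two Theories of Rank One}\label{rankone}
We attach a number $a$, a weight $\eta$ and a series $\rho$ to each of two types. In type B there is a second weight $\epsilon'$, and we assume $\epsilon'/\epsilon\notin\mathbb Q$.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & $a$ & $\eta$ & $\rho$\\
\hline\hline
type A & $3/2$ & $\epsilon$ & $\Gamma_{\epsilon,0}/\Gamma_{\epsilon,1/2}$\\
\hline
type B & $1$ & $\epsilon+\epsilon'$ & $\Gamma_{\epsilon,0}\Gamma_{\epsilon',0}/\Gamma_{\eta,0}$\\
\hline
\end{tabular}
\end{center}
By (\ref{stirling}), $\rho(z)\rho(-z)=1$. The indices $\mu,\nu$ always run over $a+\Z$. We set
$$
u:=\frac{\rho}{\prod_{0<\nu\leq a}(1+\nu z/\eta)},\qquad \phi_\mu:=\frac\rho{1+\mu z/\eta}\quad(\mu>0).
$$

\begin{proposition}\label{gap}
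Let $n\geq1$ and $2g-2+n>0$. In both types,
$$
\bra\phi_{\mu_1},\dots,\phi_{\mu_n}\ket_g^{u,\rho}=0\qquad\mbox{if}\quad\sum\mu_i<a(2g-2+n).
$$
\end{proposition}

\textsc{Proof:} We realize each type by a spectral curve. The symbol $\doteq$ denotes equality up to a nonzero factor independent of $z$. Integration by parts gives
$$
z\,\LL[f]=\frac1{\sqrt{2\pi z}}\int e^{-(\sx-\sx(\zeta_0))/z}f\,d\sx ,
$$
and all the transforms that we need are Beta integrals.

\vspace{0.2cm}
\textbf{Type A.} Take $\sx=-\epsilon\log(1-\zeta^2)$ and $\sy=\zeta(1-\zeta^2)/2\epsilon$. Then $\zeta_0=0$ and $\sy\,d\sx=\zeta^2d\zeta$. The integrals of $(1-\zeta^2)^{\epsilon/z-1}d\zeta$ and of $(1-\zeta^2)^{\epsilon/z}d(\zeta^{2\mu})$ give
$$
z\,\LL[1/\zeta]\doteq\rho,\qquad \LL[\zeta^{2\mu}]\doteq\frac{\rho\,z^{\mu-1/2}}{\prod_{0<\nu\leq\mu}(1+\nu z/\eta)},\qquad\LL[\sy]\doteq\frac{\LL[\zeta^3]}z\doteq u .
$$
By partial fractions, $\LL[\zeta^{2\mu}]$ is a combination of the $\phi_\nu$ with $\nu\leq\mu$, in which $\phi_\mu$ does occur. Hence $\phi_\mu$ is a combination of the $\LL[\zeta^{2\nu}]$ with $0<\nu\leq\mu$.

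The recursion depends on $\sx$ and $\sy$ only through the local involution $\zeta\mapsto-\zeta$ and the form $\zeta^2d\zeta$. These are the data of the Airy curve. Rescaling all the variables by $b$ therefore multiplies $\omega_{g,n}$ by $b^{-3(2g-2+n)}$. The residue of $\prod\zeta_i^{2\nu_i}\omega_{g,n}$ vanishes unless $2\sum\nu_i=3(2g-2+n)$, and we conclude by Fact \ref{eynard}.

\vspace{0.2cm}
\textbf{Type B.} Take $\sx=-\epsilon\log\zeta-\epsilon'\log(1-\zeta)$ and $\sy=\zeta$, so that $\zeta_0=\epsilon/\eta$. This time
$$
z\,\LL\Big[\frac1{\zeta-\zeta_0}\Big]\doteq\rho,\qquad\LL[\zeta^\mu]\doteq\rho\,\frac{\prod_{j=1}^{\mu-1}(\epsilon+jz)}{\prod_{\nu=1}^\mu(1+\nu z/\eta)},\qquad\LL[\sy]\doteq u .
$$
As before, $\phi_\mu$ is a combination of the $\LL[\zeta^\nu]$ with $0<\nu\leq\mu$.

Let $\omega^{b}_{g,n}$ be the differentials obtained by replacing $\log(1-\zeta)$ with $\log(b-\zeta)$. Rescaling $\zeta$ shows that
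$$
\Res\prod\zeta_i^{\nu_i}\,\omega^b_{g,n}=b^{\sum\nu_i-(2g-2+n)}\,\Res\prod\zeta_i^{\nu_i}\,\omega_{g,n}.
$$
For small $b$, the left hand side is an integral over fixed circles $|\zeta_i|=r_i$ with distinct radii. On these circles $\sx'$ tends to $-\eta/\zeta$ as $b\to0$, so by Fact \ref{swap} the integrand stays bounded. If the exponent of $b$ is negative, the residue must vanish. Again Fact \ref{eynard} concludes. \qed

\section{Construction of a Rational Function}\label{constr}
\subsection{An Orthonormal Basis}
\begin{lemma}\label{mirror}
All the series $m_i$ are independent of $c_1$. For $i\neq2$, they are also independent of $c_2$.
\end{lemma}
\textsc{Proof:} Since $\sum D_i\cdot\beta=0$, the term of $I$ indexed by $\beta$ has order $z^{-k}$, where $k$ is the number of negative $D_i\cdot\beta$. So $\beta$ contributes to $m_i$ only if $D_j\cdot\beta\geq0$ for all $j\neq i$. By Lemma \ref{faces}, $m_1=0$. An effective class has $D_1\cdot\beta\leq0$ and $D_2\cdot\beta\leq0$. Hence a class contributing to $m_i$ has $D_1\cdot\beta=0$, and has $D_2\cdot\beta=0$ unless $i=2$. \qed

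\vspace{0.3cm}
The localized equivariant cohomology of $Z$ has dimension $N$. The classes $D_i$ span a hyperplane $V$, which contains $1$. The class $D_1D_2$ is dual to $S\subset Y$, so that $(D_1D_2,\gamma)=\epsilon^{-1}\int_S\gamma$. It is therefore orthogonal to $V$. Its square norm is $(L_1\cdot L_2)/\epsilon$, which is nonzero by the Hodge index theorem.

The monomial $X_i$ represents $\partial_i\tau$. These classes span $V$, and by Lemma \ref{mirror} their pairings do not depend on $c_1$.

Applying $(z\partial_1)(z\partial_2)$ to $I$ turns the factors with $i=1,2$ into
$$
\prod_{D_i\cdot\beta\leq k\leq0}(D_i+kz).
$$
Each term becomes $D_1D_2$ times a function of $(D,z)$ which is homogeneous of degree zero, and which tends to a rational number as $z\to\infty$. Thus $X_1X_2$ represents a nonzero multiple of $D_1D_2$.

We can now choose $f_1,\dots,f_N$, representing an orthonormal basis, as follows:
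\begin{itemize}
\item $f_1,\dots,f_{N-1}$ are linear combinations of the $X_i$, whose coefficients are algebraic functions of $c_2,\dots,c_{N+2}$ and $w$ only;
\item $f_N=X_1X_2/\sqrt{\mathsf n}$, where $\mathsf n=\sum_\alpha(X_1X_2)(\alpha)^2/(\epsilon\Delta_\alpha)$.
\end{itemize}
The coefficients are algebraic because, by part 1 of Fact \ref{givental}, all the pairings involved are rational functions of $(c,w)$.

\subsection{The Function $G_g$}
For $g\geq1$, let $G_g(c,w)$ be the graph sum of Fact \ref{givental} with leg $\Psi_\alpha[X_2]$. It is a finite sum of algebraic functions. It is symmetric in the critical points, and independent of the orthonormal basis and of the square roots of the $\Delta_\alpha$. Hence it is a \textbf{rational function} of $(c,w)$. Part 2 of Fact \ref{givental} is also an identity among algebraic functions, so it holds for general $(c,w)$.

By the divisor equation,
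$$
G_g=\langle\partial_2\tau\rangle^Z_{g,0}+\partial_2\sum_{\beta\neq0}\GW_{g,\beta}\,Q^\beta .
$$
By Lemma \ref{mirror}, the first term is independent of $c_1$. By the same lemma, for $i=1,2$ the series $Q^\beta$ is independent of $c_i$ whenever $D_i\cdot\beta=0$. Therefore
\begin{equation}\label{mixed}
\partial_1G_g=\sum_{\beta\ \mathrm{mixed}}\GW_{g,\beta}\;\partial_1\partial_2Q^\beta .
\end{equation}

\begin{theorem}\label{regular}
\begin{enumerate}
\item For very general $c_2,\dots,c_{N+2}$ and $w$, the function $c_1\mapsto G_g$ is regular at $0$ and at $\infty$.
\item Let $\mathcal P\subset(\C^\ast)^{N+2}$ be an irreducible hypersurface that dominates the space of $(c_2,\dots,c_{N+2})$. Then $G_g$ has no pole along $\mathcal P\times\C^4$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main} for Toric Surfaces}
Genus $0$ is covered by Lemma \ref{poly}, so let $g\geq1$. By (\ref{mixed}) and Lemma \ref{poly}, every coefficient of the series $\epsilon\,\partial_1G_g$ is a polynomial in $w$ of the same degree $2g-1$. Such polynomials are recovered, by one linear interpolation formula, from their values at finitely many very general points. The formula then holds for the rational function itself, and
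$$
\epsilon\,\partial_1G_g\in\C(c)[w].
$$

Suppose that $G_g$ has a polar divisor in $(\C^\ast)^{N+2}\times\C^4$ which is not a union of $c_1$-lines. It is also a polar divisor of $\partial_1G_g$, so it has the form $\mathcal P\times\C^4$. This is excluded by Theorem \ref{regular}. On a very general $c_1$-line, $G_g$ is thus regular everywhere, including $0$ and $\infty$. Hence $\partial_1G_g=0$.

Assume that some mixed class has nonzero invariant, and choose one, $\beta$, of least degree with respect to an ample divisor. The coefficient of $c^\beta$ in (\ref{mixed}) is $(L_1\cdot\beta)(L_2\cdot\beta)\GW_{g,\beta}\neq0$, a contradiction. \qed

\section{Proof of Theorem \ref{regular}}\label{proof}
We treat both statements together, by restricting to a $c_1$-line with local parameter $t$. For the first, $t$ is $c_1$ or $1/c_1$. For the second, we take a very general point $(c^0,w)$ of $\mathcal P\times\C^4$ and set $t=c_1-c_1^0$. In every case $c_2,\dots,c_{N+2}$ and $w$ are very general constants.

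The critical points and all the square roots we use are defined over a finite extension of $\C((t))$. Let $R$ be its valuation ring. We have to show that $G_g\in R$. A critical point is \textbf{bounded} if all the $X_i(\alpha)$ lie in $R$, and \textbf{escaping} otherwise.

\subsection{Bounded Critical Points}
\begin{lemma}\label{bounded}
If $\alpha$ is bounded, $\Delta_\alpha$ is a unit of $R$. For every monomial $f$,
$$
\Psi_\alpha[f](z)\in\Psi_\alpha[f](0)\cdot R[[z]].
$$
\end{lemma}
\textsc{Proof:} Let $J$ be the set of indices for which $X_i(\alpha)$ is a unit, and denote leading coefficients by a bar. Then $\bar\alpha$ is a solution of
$$
\sum_{i\in J}\bar c_i\,x^{b_i}\,b_i=w .
$$
As $J$ varies, the left hand side runs over finitely many maps $(\C^\ast)^4\to\C^4$, none of which depends on $w$. So $w$ is a regular value of all of them. The Jacobian at $\bar\alpha$ is the reduction of $\Delta_\alpha$, which is therefore a unit.

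In logarithmic coordinates centered at $\alpha$, the Taylor coefficients of $W-W(\alpha)$ and of $f/f(\alpha)$ lie in $R$. The second statement follows. \qed

\subsection{Escaping Critical Points}
For a face $F$ of $\Pi$, let $P_F=\sum_{v_i\in F}c_ix^{v_i}$. After dividing by a monomial, it is a function on a torus of dimension $\dim F$.

\begin{lemma}\label{escaping}
Escaping critical points occur only when $t=c_1-c_1^0$. If $\alpha$ is one, the indices for which $X_i(\alpha)$ has least order are those of the points on a face $F\ni v_1$, of dimension $3$ or $2$. In the torus of $F$, the point $\alpha$ tends to a singular point of $\{P_F=0\}$ with nondegenerate Hessian.
\end{lemma}
\textsc{Proof:} Let $J$ be the set of these indices. The least order is negative, so $\sum_J\overline{X_i(\alpha)}\,b_i=0$. This says that the hypersurface $\sum_J\bar c_ix^{v_i}=0$ is singular at $\bar\alpha$. By Bertini's theorem this is impossible if $1\notin J$. Therefore $1\in J$, and the relation shows that $v_1$ lies in the affine span of the other points of $J$.

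The order of $\alpha^{b_i}$ is an affine function of $v_i$. It is constant on $J\setminus\{1\}$, hence on $J$. So $c_1$ has order zero, and $J$ is the set of points on a face $F$. These points are affinely dependent, and Lemma \ref{faces} gives $\dim F\geq2$.

Consider the pairs consisting of a coefficient vector $c$ and a singular point of $\{P_F=0\}$ in the torus of $F$. They form an open subset of a vector bundle over this torus, of total dimension $N+1$. Its image in $(\C^\ast)^{N+2}$ contains a very general point of $\mathcal P$, so the closure of the image is $\mathcal P$. By generic smoothness, the projection is an immersion at each of the finitely many points over $c^0$. The kernel of its differential is the kernel of the Hessian of $P_F$. \qed

\vspace{0.3cm}
We say that $\alpha$ has type A if $\dim F=3$, and type B if $\dim F=2$. In the notation of section \ref{rankone}, $a=\frac12\dim F$.

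\subsubsection*{A Normal Form}
In type B, choose lattice coordinates in which the exponent of $x_3$ is the height over $F$, and set $\epsilon'=w_3$. Then
$$
\sum X_i=x_0\big(P_F+x_3P_1+x_3^2P_2+\cdots\big),
$$
where $P_F,P_1,P_2,\dots$ are functions of $x_1,x_2$. By Lemma \ref{faces}, $P_1$ contains the monomial with coefficient $c_2$. The hypersurface $\mathcal P$ puts no condition on $c_2$, so $P_1$ does not vanish at the singular point.

In both types, the Morse lemma with parameters gives coordinates $\sigma=(\sigma_1,\dots,\sigma_{2a})$ near the singular point such that $P_F=\delta+\frac12\sum\sigma_j^2$. The function $\delta=\delta(t)$ has a simple zero at $t=0$, because $\partial P_F/\partial c_1$ is a monomial. Put $\xi=x_0$ and, in type B, $p=x_0x_3P_1$. Up to a constant, $W=W_0+W_1$ with
\begin{align*}
W_0&=\xi\Big(\delta+\frac12\sum\sigma_j^2\Big)+\eta\log\xi+p-\epsilon'\log p,\\
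W_1&=\ell(\sigma,\delta)+\sum_{r\geq2}\xi^{1-r}p^r\,\ell_r(\sigma,\delta).
\end{align*}
Here $\ell$ and the $\ell_r$ are holomorphic, and $\ell(0,0)=0$. In type A all terms involving $p$ are omitted. Up to invertible functions of $(\sigma,\delta)$:
\begin{itemize}
\item the volume form is $d\sigma\,\frac{d\xi}\xi\,\frac{dp}p$;
\item $X_i=\xi^{1-r}p^r$, where $r$ is the height of $v_i$ over $F$ (in type A, $r=0$).
\end{itemize}

At $\alpha$, the quantities $\sigma$, $1/\xi$ and $p/\xi$ have positive order. The critical point equations for $p$, $\sigma$ and $\xi$ give in turn
$$
p\to\epsilon',\qquad\xi\sigma=O(1),\qquad\delta\xi\to-\eta .
$$
In the variables $\delta\xi$, $\sigma/\sqrt\delta$ and $p$, the function $W_0$ is independent of $\delta$ up to a constant, and $W_1=O(\sqrt\delta)$. Moreover $W_0$ has a nondegenerate critical point at $(-\eta,0,\epsilon')$, and we have just seen that $\alpha$ is its deformation.

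\subsubsection*{The Series at an Escaping Point}
Let $\rho$, $u$ and $\phi_\mu$ be the series of section \ref{rankone} for the type and weights of $\alpha$. Define
$$
\A_\alpha:=\Big\{\sum_{\mu>0}a_\mu\phi_\mu\ :\ a_\mu\in t^\mu R\Big\}\subset R[[z]].
$$

\begin{lemma}\label{series}
Let $\alpha$ be escaping.
\begin{enumerate}
\item $\Psi_\alpha[X_i]\in R\rho+\A_\alpha$ for all $i$, and $\Psi_\alpha[X_2]\in\A_\alpha$.
\item $t^{a-1}\Psi_\alpha[X_1X_2]\in R\rho+\A_\alpha$, and its value at $z=0$ is a unit.
\item $\Psi_\alpha[1]=\chi u-h/z$, where the scalar $\chi$ has order exactly $a$, while $h\in\A_\alpha$ has order at least $a+1$ and $h(0)=0$.
\end{enumerate}
\end{lemma}
\textsc{Proof:} Let $f$ be $1$, $X_i$ or $X_1X_2$, and let $d=0,1,2$ be its number of factors. We compute $\Psi_\alpha[f]$ by expanding $f$, the volume form and $e^{-W_1/z}$ in monomials
$$
z^{-k}\,\sigma^\kappa\,\xi^{-j}\,p^l,
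$$
with coefficients in $\C[[\delta]]$, and integrating against $e^{-W_0/z}$. The result has to be multiplied by $e^{\theta/z}$, where $\theta\in\delta\,\C[[\delta]]$ is the change in the critical value.

For the monomial $1$, the Gaussian integral in $\sigma$ gives a multiple of $(z/\xi)^a$. The integrals in $\xi$ and $p$ give $\Gamma(-\eta/z-a)$ and $\Gamma(\epsilon'/z)$, with a factor $\delta^a$. Including the series $\Gamma_{\epsilon,0}$ and using (\ref{stirling}), we obtain $\delta^au(z)$ times a nonzero constant.

A general monomial contributes only if $|\kappa|$ is even. Setting $\mu=a+j+|\kappa|/2$, the same integrals give a constant multiple of
\begin{equation}\label{term}
\delta^\mu\,\rho(z)\cdot\frac{z^{|\kappa|/2-k}\prod_{s=0}^{l-1}(\epsilon'+sz)}{\prod_{0<\nu\leq\mu}(1+\nu z/\eta)} .
\end{equation}
In type A we have $j=-d$. In type B we have $j\geq-1$, because $v_2$ has height one. So $\mu\geq0$, except for $f=X_1X_2$ in type A, where $\mu\geq-\frac12$.

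The fraction in (\ref{term}) has degree $\max(l-1,0)-j-k-\lceil a\rceil$ in $z$. Each factor of $f$ raises $l-j-k$ by one, and no term of $W_1/z$ raises it. The degree is therefore at most:
\begin{itemize}
\item $d-2$ in type A;
\item $d-1$ in type B, and $d-2$ if $X_2$ is a factor of $f$, since then $l\geq1$.
\end{itemize}
Multiplication by $e^{\theta/z}$ does not raise degrees, and creates poles only at $z=0$.

It follows that the coefficient of each power $\delta^q$ in $\Psi_\alpha[f]/\rho$ is a rational function of $z$, subject to the same bounds on the degree. It has at most simple poles at the points $-\eta/\nu$ with $0<\nu\leq q$. It is regular at $z=0$, because $\Psi_\alpha[f]$ is a power series. Partial fractions now give the inclusions in the first two statements.

The order of $\Psi_\alpha[1](0)$ is $a$. The order of $(X_1X_2)(\alpha)$ is $-2$ in type A and $-1$ in type B. This completes the second statement.

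Finally, $\Psi_\alpha[1]=\chi_0\delta^au+O(\delta^{a+1})$ with $\chi_0\in\C^\ast$. In type A, both $z\Psi_\alpha[1]$ and $\delta^azu$ lie in $\A_\alpha$, and we take $\chi=\chi_0\delta^a$. In type B, both $z\Psi_\alpha[1]/\rho$ and $zu/\rho$ are finite at $z=\infty$, where the second has value $\eta$. We choose $\chi=\chi_0\delta+O(\delta^2)$ so that $(\chi zu-z\Psi_\alpha[1])/\rho$ vanishes there. \qed

\subsection{The Edges}
\begin{lemma}\label{basis}
For $1\leq j\leq N$, the series $\Psi_\alpha[f_j]$ lies in $R[[z]]$ if $\alpha$ is bounded, and in $R\rho+\A_\alpha$ if $\alpha$ is escaping.
\end{lemma}
\textsc{Proof:} For $j<N$, the function $f_j$ is a combination of the $X_i$ with coefficients independent of $t$, so Lemmas \ref{bounded} and \ref{series} apply. Part 2 of Fact \ref{givental} then gives
$$
\Psi_\alpha[f_N](0)^2=1-\sum_{j<N}\Psi_\alpha[f_j](0)^2\in R .
$$
If $\alpha$ is bounded we conclude by Lemma \ref{bounded}, since $f_N$ is a monomial. If $\alpha$ is escaping, the second part of Lemma \ref{series} shows first that $1/\sqrt{\mathsf n}\in t^{a-1}R$, and then that $\Psi_\alpha[f_N]\in R\rho+\A_\alpha$. \qed

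\vspace{0.3cm}
For a bounded point we set $\A_\alpha:=R[[z]]$. Tensor products are completed.

\begin{lemma}\label{edges}
If $\alpha$ is escaping, $E_{\alpha\alpha}-E^\rho\in\A_\alpha\otimes\A_\alpha$. For all other pairs of labels, $E_{\alpha\alpha'}\in\A_\alpha\otimes\A_{\alpha'}$.
\end{lemma}
\textsc{Proof:} For two bounded points this is immediate from Lemma \ref{basis}.

Let $\alpha$ be escaping and $\alpha'$ bounded. The numerator of $E_{\alpha\alpha'}$, divided by $\rho(z)$, has the form
$$
a_0(z')+\sum_{\mu>0}\frac{a_\mu(z')}{1+\mu z/\eta},\qquad a_\mu\in t^\mu R[[z']] .
$$
It vanishes at $z=-z'$, so we may subtract its value there. The claim follows from
$$
\frac1{z+z'}\left(\frac1{1+\mu z/\eta}-\frac1{1-\mu z'/\eta}\right)=\frac{-\mu/\eta}{(1+\mu z/\eta)(1-\mu z'/\eta)} .
$$

Now let both points be escaping, and use primes for the data of $\alpha'$. Write
$$
\sum_j\Psi_\alpha[f_j](z)\Psi_{\alpha'}[f_j](z')=\rho(z)\rho'(z')\,r(z,z').
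$$
The series to be considered is $\rho\rho'\,(\mathbf 1_{\alpha=\alpha'}-r)/(z+z')$. By Lemma \ref{basis},
$$
\mathbf 1_{\alpha=\alpha'}-r=\sum_{\mu,\mu'}\frac{a_{\mu\mu'}}{(1+\mu z/\eta)(1+\mu'z'/\eta')},\qquad a_{\mu\mu'}\in t^{\mu+\mu'}R,
$$
where we also allow the indices $\mu=0$ and $\mu'=0$. At each order in $t$, this is a rational function that vanishes on $z+z'=0$. Its quotient by $z+z'$ has no new poles, and has negative degree in each variable. The quotient is hence a sum of the same form over $\mu,\mu'>0$. Taking residues, its coefficients are
$$
\frac{-a_{\mu\mu'}}{\eta/\mu+\eta'/\mu'} .
$$
It remains to check that these denominators are nonzero. Both faces contain $v_1$, so the linear forms $\eta$ and $\eta'$ both take the value $-1$ at $w=b_1$. Thus $\eta/\mu+\eta'/\mu'$ is a nonzero linear form, and $w$ is very general. \qed

\subsection{Cancellation of the Poles}
For each escaping $\alpha$, split the edge series as $E_{\alpha\alpha}=E^\rho+(E_{\alpha\alpha}-E^\rho)$, and contract the edges that carry $E^\rho$. This rewrites $G_g$ as a finite sum over labelled stable graphs, in which:
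\begin{itemize}
\item a vertex with a bounded label is evaluated by $\langle\ \rangle^{\Psi_\alpha[1]}$;
\item a vertex with an escaping label is evaluated by $\bra\ \ket^{\Psi_\alpha[1],\rho}$;
\item every half-edge or leg at a vertex labelled $\alpha$ carries an element of $\A_\alpha$.
\end{itemize}
The last point is Lemma \ref{edges} for the edges, and Lemmas \ref{bounded} and \ref{series} for the leg.

By Lemma \ref{bounded}, a vertex with a bounded label takes values in $R$.

Consider a vertex with an escaping label, of genus $g'$ and valence $n$. The graph is connected and has a leg, so $n\geq1$. Write $\Psi_\alpha[1]=\chi u-h/z$ as in Lemma \ref{series}, and expand by (\ref{taylor}). The expansion converges $t$-adically, since $h/\chi$ has positive order. All the insertions, including $h$, lie in $\A_\alpha$. So the value of the vertex is an $R$-linear combination of terms
$$
\chi^{2-2g'-m}\;t^{\mu_1+\dots+\mu_m}\;\bra\phi_{\mu_1},\dots,\phi_{\mu_m}\ket_{g'}^{u,\rho},\qquad m\geq n .
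$$
The factor in front has order $\sum\mu_i-a(2g'-2+m)$. Whenever this is negative, the bracket vanishes by Proposition \ref{gap}. Hence this vertex too takes values in $R$, and $G_g\in R$. \qed

\section{Del Pezzo Surfaces}\label{dp}
\subsection{End of the Proof of Theorem \ref{main}}
Let $S$ be a del Pezzo surface. As before, we may assume that $L_2^{-1}$ is big and $L_1$ is nontrivial. The number $L_1\cdot L_2=L_2\cdot(K_S-L_2)$ is even, and it is positive by the Hodge index theorem. Hence
$$
K_S^2=L_1^2+L_2^2+2L_1\cdot L_2\geq5 .
$$
If $K_S^2\geq6$, the surface is toric and we are done.

If $K_S^2=5$, the nef class $H=-L_2$ has $H^2=1$ and $K_S\cdot H=-3$. It presents $S$ as the blow-up of $\PP^2$ at four points, and $-L_1=2H-E_1-\dots-E_4$, where the $E_i$ are the exceptional classes. The automorphism group of $S$ is finite, so the torus acts only on the fibres. The invariants are then twisted invariants of $S$, and are unchanged under deformation of $(S,L_1,L_2)$.

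Specialize the four points to the base points, two of them infinitely near, of the pencil of conics $\langle xy,z^2\rangle$. The resulting surface is toric. On it $H$ is nef and big, and $-L_1$ is the class of a fibre of the pencil, hence nef. The toric case applies. \qed

\subsection{Proof of Corollary \ref{ample}}
If $L_1^{-1}$ and $L_2^{-1}$ are ample, so is $K_S^{-1}$, and $S$ is a del Pezzo surface. Both bundles have negative degree on every nonzero effective class, so Theorem \ref{main} applies to all of them. \qed

\end{document}
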